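\documentstyle[12pt]{article}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\begin{document}
\title{Third-Order Gell-Mann--Okubo Formula \\ for $SU(4)$ and $SU(5)$ Mesons \\
with the Correct Heavy-Quark Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We derive a parameter-free mass formula for the mesons built of three flavors,
together with an exact expression for its remainder. The formula holds through
third order in flavor breaking, the highest order that symmetry allows. In the
heavy-quark limit of QCD its relative error is $O(\alpha_s^3)$, whereas the
linear-spectrum and Regge formulas fail there at leading order. It reproduces
the $B_c$ and $B_c^\ast$ masses within 5 MeV. A formula of optimal order is
also obtained for any number of flavors.
\end{abstract}

\bigskip
\section*{  }
Relations among the masses of a hadronic multiplet test flavor symmetry without
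requiring a solution of the bound-state problem. The Gell-Mann--Okubo formula
\cite{GMO} keeps the first order in the quark mass differences. This suffices
for the light mesons, but its direct extension to charm and beauty misses by
hundreds of MeV. For the $SU(4)$ hexadecuplet, Burakovsky and Horwitz \cite{BH}
obtained from a linear mass spectrum the relation
\beq
8m_D^2+4m_{D_s}^2=5m_{c\bar c}^2+7m_0^2,\qquad
m_0^2=\frac{m_{n\bar n}^2+2m_K^2}{3}, \label{bh}
\eeq
where $n=u,d$, and found that it holds to about 5\%.

More accurate relations came from Regge phenomenology. Assuming linear
trajectories with additive intercepts and additive inverse slopes, Burakovsky,
Goldman and Horwitz derived sixth- and fourteenth-power formulas \cite{BGH1}
and, with chosen slope ratios, quadratic formulas good to about 1\%
\cite{BGH2}. The flavor dependence of the slopes was treated in full by Li
{\it et al.} \cite{Li} and by Guo, Wei and Wu \cite{GWW}. The latter authors
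eliminated all the Regge parameters. Their result, Eq. (16) of ref. \cite{GWW},
may be written for three flavors $i,j,k$ of increasing mass as
\beq
\theta_{ij}+\theta_{jk}=\theta_{ik},\qquad
\cosh\theta_{ij}\equiv\frac{4m_{ij}^2-m_{ii}^2-m_{jj}^2}{2m_{ii}m_{jj}},
\label{regge}
\eeq
where $m_{ij}$ is the mass of the $i\bar j$ meson and $\theta_{ij}\geq0$. This
is the best parameter-free relation of its kind known to us, and we take it as
the standard of comparison. In a separate line of work, flavor breaking has
been studied beyond first order by current algebra \cite{SS}, by expansions in
the valence quark masses fitted to lattice data \cite{QCDSF}, and by fits of
higher-order group invariants \cite{Chen}.

Our formula is built from the combination
\beq
d_{ij}^2\equiv m_{ii}^2+m_{jj}^2-2m_{ij}^2. \label{d}
\eeq
This quantity was considered in refs. \cite{BGH2,GWW}, where it was observed to
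depend little on the multiplet. We show that its square root is additive in
flavor, up to a remainder which can be written down exactly. To our knowledge
this has not been noticed before. No assumption on trajectories or on the
density of states is needed.

We begin with the nonet, in order to fix the framework. As in ref.
\cite{QCDSF}, let $F(x,y)$ be the squared mass of the meson, in a given
multiplet, whose valence quark and antiquark have masses $x$ and $y$. The sea
quark masses are held fixed, and annihilation of the valence pair is omitted.
Since QCD distinguishes the flavors only by their masses, one function serves
for all of them, and charge conjugation makes it symmetric:\footnote{The same
form follows order by order from group theory. With $\Phi$ the meson matrix and
$\mu$ the quark mass matrix, the terms ${\rm tr}(\Phi\mu^p\Phi\mu^q)$, with
coefficients depending on the traces of powers of $\mu$, sum to
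Eq. (\ref{F}). The remaining terms, ${\rm tr}(\Phi\mu^p)\,{\rm tr}(\Phi\mu^q)$,
describe annihilation and affect only the flavor-diagonal states.}
\beq
m_{ij}^2=F(\mu_i,\mu_j),\qquad F(x,y)=F(y,x), \label{F}
\eeq
where $\mu_i$ are the quark masses. We neglect electromagnetism and isospin
breaking, and assume the following.

(a) $F$ is smooth in the range of quark masses considered, and
$K(x,y)\equiv\partial_x\partial_yF$ is positive there.

(b) In comparing with experiment, $m_{cc}$, $m_{bb}$ and, except for the
pseudoscalars, $m_{ss}$ may be identified with the masses of the physical
states (the OZI rule). For $m_{nn}$ we take the isovector state, which does not
annihilate.

Integrating $K$ over a square gives
\beq
d_{ij}^2=\int_{\mu_i}^{\mu_j}dx\int_{\mu_i}^{\mu_j}dy\;K(x,y). \label{dK}
\eeq
Thus $d_{ns}^2$ is of second order in $\mu_s-\mu_n$. Setting it to zero gives
$m_{n\bar n}^2+m_{s\bar s}^2=2m_K^2$, the Gell-Mann--Okubo formula for an
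ideally mixed nonet.

With a third quark mass one can do better than to discard the integrals
(\ref{dK}), because they are related to each other. Let $\mu_i<\mu_j<\mu_k$,
$I=[\mu_i,\mu_j]$, $J=[\mu_j,\mu_k]$, and
\beq
g\equiv\int_Idx\int_Jdy\;K(x,y)=m_{ij}^2+m_{jk}^2-m_{jj}^2-m_{ik}^2>0.
\label{g}
\eeq
Dividing the square $[\mu_i,\mu_k]^2$ into four rectangles, we have
\beq
d_{ik}^2=d_{ij}^2+d_{jk}^2+2g. \label{split}
\eeq
By the symmetry of $K$, both $g^2$ and $d_{ij}^2d_{jk}^2$ are integrals over
the same domain, $x,x'\in I$ and $y,y'\in J$:
\beq
g^2=\int K(x,y)K(y',x'),\qquad d_{ij}^2d_{jk}^2=\int K(x,x')K(y',y).
\eeq
Introduce
\beq
\omega(x,y)\equiv\partial_x\partial_y\ln K(x,y).
\eeq
The logarithm of the ratio of the two integrands is the integral of $-\omega$
over a rectangle,
\beq
\ln\frac{K(x,y)K(y',x')}{K(x,x')K(y',y)}
=-\int_x^{y'}du\int_{x'}^ydv\;\omega(u,v),
\eeq
and therefore
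\beq
g^2=d_{ij}^2\,d_{jk}^2\left\langle\exp\left(-\int_x^{y'}du\int_{x'}^ydv\;
\omega(u,v)\right)\right\rangle, \label{exact}
\eeq
where the average is taken with the positive weight $K(x,x')K(y',y)$.

Every rectangle in (\ref{exact}) lies inside $[\mu_i,\mu_k]^2$. If $\Omega$ is
the integral of $|\omega|$ over this square, then
$e^{-\Omega/2}\leq g/(d_{ij}d_{jk})\leq e^{\Omega/2}$. Writing
$R\equiv d_{ij}d_{jk}-g$, we obtain from (\ref{g})
\beq
m_{ik}^2=m_{ij}^2+m_{jk}^2-m_{jj}^2-d_{ij}d_{jk}+R,\qquad
|R|\leq d_{ij}d_{jk}\left(e^{\Omega/2}-1\right). \label{main}
\eeq
Eqs. (\ref{exact}),(\ref{main}) hold for symmetry breaking of any size. If
$\omega$ has one sign on the square, $R$ has the same sign. Neither $R$ nor
$\Omega$ changes under a monotonic redefinition of the quark mass, so it does
not matter whether current or constituent masses are meant.

Let now $\varepsilon=\mu_k-\mu_i$ be small. Both $d_{ij}d_{jk}$ and $\Omega$
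are $O(\varepsilon^2)$, so that $R=O(\varepsilon^4)$. To leading order the
weight in (\ref{exact}) is uniform and
$\langle(y'-x)(y-x')\rangle=\varepsilon^2/4$, which gives
\beq
R=\frac18\,K\omega\,(\mu_j-\mu_i)(\mu_k-\mu_j)(\mu_k-\mu_i)^2
+O(\varepsilon^5).
\eeq
By (\ref{split}), $d_{ik}^2=(d_{ij}+d_{jk})^2-2R$. Dropping $R$, we arrive at
\beq
d_{ij}+d_{jk}=d_{ik}, \label{add}
\eeq
which is the Gell-Mann--Okubo formula through third order in flavor breaking.
For the hexadecuplet, $(i,j,k)=(n,s,c)$, it reads
\beq
\sqrt{m_{n\bar n}^2+m_{s\bar s}^2-2m_K^2}+
\sqrt{m_{s\bar s}^2+m_{c\bar c}^2-2m_{D_s}^2}=
\sqrt{m_{n\bar n}^2+m_{c\bar c}^2-2m_D^2}\;, \label{su4}
\eeq
and for the $SU(5)$ 25-plet one has in addition, with $q=n$ or $s$,
\beq
\sqrt{m_{q\bar q}^2+m_{c\bar c}^2-2m_{D_q}^2}+
\sqrt{m_{c\bar c}^2+m_{b\bar b}^2-2m_{B_c}^2}=
\sqrt{m_{q\bar q}^2+m_{b\bar b}^2-2m_{B_q}^2}\;. \label{su5}
\eeq

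Eq. (\ref{bh}), in contrast, is violated already at first order. For
$F=A+B(x+y)$ its two sides differ by $2B[\mu_c-(2\mu_n+\mu_s)/3]$. The Regge
relation (\ref{regge}) does hold through third order, for a reason which has
nothing to do with trajectories. Indeed, $\theta_{ij}^2$ is a smooth symmetric
function of $\mu_i,\mu_j$ vanishing on the diagonal, and so has the form
$(\mu_i-\mu_j)^2a^2(\mu_i,\mu_j)$ with $a$ symmetric. Provided $a>0$ at the
symmetric point, the midpoint rule gives
$\theta_{ij}=\int_{\mu_i}^{\mu_j}a(t,t)\,dt+O(\varepsilon^3)$. Hence
(\ref{regge}) holds up to $O(\varepsilon^3)$, and fixes $\cosh\theta_{ik}$ and
$m_{ik}^2$ up to $O(\varepsilon^4)$.

What separates (\ref{add}) from (\ref{regge}) is their behavior far from the
symmetric point. Consider the heavy-quark limit, in which the pole masses
$\mu,\mu'$ of two flavors $Q,Q'$ tend to infinity at a fixed ratio
$\mu'/\mu>1$, so that $\Lambda_{QCD}/(\alpha_s^2\mu)\rightarrow0$. We use two
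standard results, which replace assumption (a) in this part of the argument.
The mesons made of two heavy quarks are Coulombic \cite{NRQCD},
\beq
m_{QQ'}=\mu+\mu'-\frac{\kappa}{2}\,\frac{\mu\mu'}{\mu+\mu'}
+O(\alpha_s^3\mu),\qquad\kappa=\left(\frac{4\alpha_s}{3\nu}\right)^2,
\label{coul}
\eeq
where $\nu$ is the principal quantum number and $\alpha_s$ is taken at one
common scale of the order of the Bohr momentum. The mesons containing one light
quark $q$ obey \cite{HQET}
\beq
m_{qQ}=\mu+\bar\Lambda_q+O(\Lambda_{QCD}^2/\mu), \label{hq}
\eeq
with $\bar\Lambda_q$ independent of the heavy flavor. The square of
(\ref{coul}) is\footnote{This dependence on the two masses is familiar from the
relativistic Balmer formula \cite{BIZ}.}
\beq
m_{QQ'}^2=\mu^2+\mu'^2+(2-\kappa)\mu\mu'+O(\alpha_s^3\mu^2).
\eeq
Substitution in (\ref{d}) gives
$d_{QQ'}^2=(2-\kappa)(\mu'-\mu)^2$ and
$d_{qQ}^2=(2-\kappa)\mu^2-4\mu\bar\Lambda_q$, both up to
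$O(\alpha_s^3\mu^2)$. Therefore
\beq
d_{QQ'}=\sqrt{2-\kappa}\;(\mu'-\mu)+O(\alpha_s^3\mu),\qquad
d_{qQ}=\sqrt{2-\kappa}\;\mu-\frac{2\bar\Lambda_q}{\sqrt{2-\kappa}}
+O(\alpha_s^3\mu).
\eeq
The quark masses, the Coulomb binding and $\bar\Lambda_q$ all cancel in
$d_{qQ}+d_{QQ'}-d_{qQ'}$. The same cancellation takes place for three heavy
flavors. In both cases Eq. (\ref{add}) determines the meson masses with a
relative error $O(\alpha_s^3)$, although the symmetry breaking is of order
unity.\footnote{This also selects the quadratic form. The derivation of
(\ref{main}) applies to any power $m^p$ of the mass for which $K$ does not
change sign. For free heavy quarks, however, one finds
$\omega=(2-p)/(x+y)^2$ if $p\neq0,1$. For $p=1$ only the Coulomb term
contributes to $K$, and $\omega=3/(x+y)^2$. Thus $\omega$ vanishes only for
$p=2$.}

The earlier formulas do not survive this limit. The two sides of (\ref{bh})
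behave as $12\mu_c^2$ and $20\mu_c^2$. As for (\ref{regge}), Eqs.
(\ref{coul}),(\ref{hq}) give
\beq
\cosh\theta_{qQ}=\frac{\kappa\mu}{4m_{qq}}\,[1+o(1)]\rightarrow\infty,
\eeq
so that $\theta_{qQ'}-\theta_{qQ}\rightarrow\ln(\mu'/\mu)$. Inserting this
value for $\theta_{QQ'}$, one finds that the Regge relation predicts
\beq
m_{QQ'}^2\simeq2(\mu^2+\mu'^2)\qquad{\rm instead\ of}\qquad(\mu+\mu')^2.
\eeq
For $\mu'=3\mu$ the mass is too high by 12\%, however heavy the quarks
are.\footnote{Additivity of inverse slopes was shown in ref. \cite{BG} to be
consistent with a formal heavy-quark limit. The failure found here is caused by
the Coulomb binding energy, which eventually exceeds every light scale.}

The cancellation in (\ref{add}) extends beyond the Coulomb force. Let the
binding energy $E(z)$ depend on the quark masses through the inverse reduced
mass $z=1/x+1/y$ only, as it does for a flavor-independent potential. To first
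order in $E$ one has $F=(x+y)^2+2xy\,zE(z)$. Applying the identity
$\partial_x^2[x\,\phi(1/x)]=\phi''(1/x)/x^3$ in each variable, we get, to this
order,
\beq
\omega=\frac{1}{x^3y^3}\,\frac{d^4}{dz^4}\left[zE(z)\right].
\eeq
This vanishes for $E\propto1/z,\ 1,\ z$ and $z^2$. These terms represent,
respectively, the Coulomb energy, a constant in the potential, and the
first-order shifts of a Coulomb level by linear and quadratic confining
potentials.

We now turn to experiment. The masses are taken from ref. \cite{PDG}, with the
charge states averaged (for the pion we use the $\pi^0$). The exceptions are
the $B_c^\ast$, recently observed by ATLAS at $6339.0$ MeV with an uncertainty
of about 2 MeV \cite{ATLAS}, and the pseudoscalar $s\bar s$ state without
annihilation, $\eta_s$, whose mass $688.5(2.2)$ MeV is known from lattice QCD
\cite{etas}. We leave out the $1^+$ mesons, whose open-flavor members are
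mixtures of $^1P_1$ and $^3P_1$. Below, masses are in MeV and the $d_{ij}$ are
in GeV.

1) 1 $^1S_0$. The inputs are $m(\pi)=135.0$, $m(K)=495.6$, $m(\eta_s)=688.5$,
$m(D)=1867.3$, $m(D_s)=1968.4$, $m(\eta_c)=2984.1$, $m(B)=5279.6$,
$m(B_s)=5366.9$, $m(B_c)=6274.5$, $m(\eta_b)=9398.7$. They give
$d_{nc}=1.3962$, $d_{sc}=1.2766$, $d_{cb}=4.3014$. The two sides of
(\ref{su5}) are 5.698 and 5.710 for $q=n$, and 5.578 and 5.586 for $q=s$.

2) 1 $^3S_1$. The inputs are $m(\rho)=775.3$, $m(K^\ast)=893.6$,
$m(\phi)=1019.5$, $m(D^\ast)=2008.6$, $m(D_s^\ast)=2112.2$,
$m(J/\psi)=3096.9$, $m(B^\ast)=5324.8$, $m(B_s^\ast)=5415.4$,
$m(B_c^\ast)=6339.0$, $m(\Upsilon)=9460.4$. They give $d_{nc}=1.4570$,
$d_{sc}=1.3067$, $d_{cb}=4.3271$. The two sides of (\ref{su5}) are 5.784 and
5.779 for $q=n$, and 5.634 and 5.647 for $q=s$.

3) 1 $^3P_2$. The inputs are $m(a_2)=1318.2$, $m(K_2^\ast)=1429.9$,
$m(f_2')=1517.3$, $m(D_2^\ast)=2461.1$, $m(D_{s2}^\ast)=2569.1$,
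$m(\chi_{c2})=3556.2$, $m(B_2^\ast)=5738.4$, $m(B_{s2}^\ast)=5839.9$,
$m(\chi_{b2})=9912.2$. They give $d_{nc}=1.5067$, $d_{sc}=1.3222$,
$d_{nb}=5.8422$, $d_{sb}=5.6873$. The $B_{c2}^\ast$ has not been individually
resolved, so that here (\ref{su5}) is a prediction.

Solving (\ref{su5}) and (\ref{regge}) for the $b\bar c$ mass with these same
inputs, we find (the deviations from experiment are in parentheses)
$$
\begin{array}{lcllc}
 & q & {\rm Eq.\ (\ref{su5})} & {\rm Eq.\ (\ref{regge})} & {\rm experiment}\\
\hline
B_c & n & 6270.2\ (-4.3) & 6275.2\ (+0.7) & 6274.5\\
 & s & 6271.8\ (-2.7) & 6276.7\ (+2.2) & \\
B_c^\ast & n & 6340.9\ (+1.9) & 6355.1\ (+16.1) & 6339.0\\
 & s & 6334.6\ (-4.4) & 6341.0\ (+2.0) & \\
B_{c2}^\ast & n & 6786 & 6805 & \\
 & s & 6777 & 6779 &
\end{array}
$$
The largest error of (\ref{su5}) is 4.4 MeV, or 0.07\%, against 16 MeV for the
Regge relation. The quadratic formula
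$6m_{c\bar c}^2+3m_{b\bar b}^2=8m_{B_c}^2$ of ref. \cite{BGH2} is off by 35 and
45 MeV. In three of the four tests the Regge value is the closer one, but by
less than 4 MeV, which is the size of the neglected electromagnetic and
annihilation shifts. The $n$ and $s$ determinations should coincide. They
differ by 2, 6 and 9 MeV in the three multiplets for (\ref{su5}), and by 2, 14
and 26 MeV for (\ref{regge}). We expect the $B_{c2}^\ast$ within about 10 MeV
of 6781 MeV.

The charmed mesons allow a direct comparison with Eq. (\ref{bh}). Solved for
the $c\bar n$ mass, that formula gives 1943, 2099 and 2511 MeV, too high by 76,
90 and 50 MeV. Eq. (\ref{su5}) gives $m(D)=1862.6$, $m(D_s)=1965.8$,
$m(D^\ast)=2010.6$ and $m(D_s^\ast)=2108.2$ MeV, all within 5 MeV of
experiment.

Eq. (\ref{su4}), which uses the hexadecuplet alone, is a poorer tool, because
$d_{ns}^2$ is a small difference of squared masses (0.001, 0.043 and $-0.049$
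GeV$^2$). It gives $m(D)=1899$ and $m(D^\ast)=1987$ MeV, off by about 30 and 20
MeV. For the tensor mesons $d_{ns}^2$ is negative, so that (a) or (b) fails in
the light sector and there is no real solution for $m(D_2^\ast)$. Raising
$m_{s\bar s}$ by 16 MeV would bring $d_{ns}^2$ to zero, and the 43 MeV
splitting between $a_2$ and $f_2$ shows that OZI violation of this size is
present. Solved for the kaon masses, (\ref{su4}) is off by $-7$, $+6$ and $-15$
MeV, which is no better than the first-order nonet formula. The stringent test
of (\ref{add}) is (\ref{su5}), where all three terms are large.

It remains to treat a higher symmetry group, and to show that the order reached
above cannot be raised. Suppose there are $r+1$ distinct quark masses
$\mu_0,\ldots,\mu_r$ within an interval of length $O(\varepsilon)$. Form the
$r\times r$ matrix
\beq
G_{ab}=m_{ab}^2-m_{a0}^2-m_{0b}^2+m_{00}^2
=\frac12\left(d_{0a}^2+d_{0b}^2-d_{ab}^2\right),\qquad a,b=1,\ldots,r.
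\eeq
Newton's interpolation formula states that
$$f(\mu_a)-f(\mu_0)=\sum_{p=1}^rL_{ap}\,f[\mu_0,\ldots,\mu_p],\qquad
L_{ap}=\prod_{l=0}^{p-1}(\mu_a-\mu_l),$$
where the square brackets denote divided differences, and $L$ is lower
triangular. Applied to both arguments of $F$, it yields
\beq
G=L\Delta L^T,\qquad
\Delta_{pq}=F[\mu_0,\ldots,\mu_p;\mu_0,\ldots,\mu_q]
=\frac{\partial_x^p\partial_y^qF}{p!\,q!}+O(\varepsilon).
\eeq
Let a prime denote deletion of the last row and column, and assume that
$\det\Delta'\neq0$ at the symmetric point. (For $r=2$ this is the condition
$K\neq0$.) Since $L$ is triangular, $G'=L'\Delta'L'^T$. The determinant of $G$
is linear in $m_{rr}^2$, with coefficient $\det G'$. Hence the value of
$m_{rr}^2$ which solves
\beq
\det G=0 \label{det}
\eeq
differs from the true one by
\beq
\frac{\det G}{\det G'}=\frac{\det\Delta}{\det\Delta'}\,
\prod_{l=0}^{r-1}(\mu_r-\mu_l)^2=O(\varepsilon^{2r}).
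\eeq
Thus (\ref{det}) is a mass formula, free of quark masses, which holds through
order $2r-1$. Geometrically, it says that the simplex with edges $d_{ab}$ has
zero volume, the classical Cayley--Menger condition. For $r=1$ it is the nonet
formula, for $r=2$ it is (\ref{add}) with the radicals removed, and for $r=3$
it is a fifth-order formula for the 25-plet. The last one is of little
numerical use at present, since it again involves the small quantity
$d_{ns}^2$.

To see that order $2r-1$ is the highest possible, put
$\mu_a=\bar\mu+\varepsilon\xi_a$ with fixed distinct $\xi_a$, and add to $F$
the polynomial
$$\sum_{p,q=0}^rc_{pq}(x-\bar\mu)^p(y-\bar\mu)^q,\qquad c_{pq}=c_{qp},$$
every term of which is allowed by flavor symmetry. The matrix $m_{ab}^2$
changes by $WcW^T$, where $W_{ap}=\varepsilon^p\xi_a^p$. By the Vandermonde
formula $W$ is invertible, and $W^{-1}=O(\varepsilon^{-r})$. The $c_{pq}$ are
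therefore affine coordinates on the space of squared masses, and a shift
$o(\varepsilon^{2r})$ of the latter is a shift $o(1)$ of the former.

Consider any relation $P_\varepsilon=0$, where $P_\varepsilon$ is a nonzero
polynomial of bounded degree in the squared masses.\footnote{Relations
containing radicals, such as (\ref{regge}) and (\ref{add}), imply relations of
this type.} Its coefficients may depend on the quark masses, but not on the
$c_{pq}$. Express $P_\varepsilon$ through the $c_{pq}$ and normalize its
coefficient vector to unit length. By compactness, these polynomials converge
along some sequence $\varepsilon\rightarrow0$ to a nonzero polynomial $P_0$.
If, for a given $c$, the relation can be satisfied by shifting the squared
masses by $o(\varepsilon^{2r})$, then $P_\varepsilon$ has a zero within $o(1)$
of $c$, and hence $P_0(c)=0$. This happens only on a set of $c$ of measure
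zero. No such relation can therefore hold at order $2r$ on the strength of
flavor symmetry alone, even if the quark masses are known. In particular, no
fourth-order formula of this kind exists for the hexadecuplet.

We finally note the limits of these results. Eq. (\ref{add}) has been derived
near the symmetric point and in the heavy-quark limit, and the physical quark
masses lie in neither region. The bound (\ref{main}) applies to them as long as
(a) holds, but $\Omega$ has not been calculated. The few-MeV accuracy of
(\ref{su5}) in the real world is therefore an empirical finding, which the two
limits make plausible but do not prove. A lattice determination of $F(x,y)$ for
valence masses between $\mu_n$ and $\mu_b$ would give $\omega$, and with it the
remainder (\ref{exact}), from first principles.

\end{document}
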